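\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{geometry}
\usepackage{tikz}
\usetikzlibrary{patterns}

\numberwithin{equation}{section}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\aN}{\alpha_{\rm N}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Weighted estimates for the damped wave equation\\
and the critical curve for Nakao's problem of derivative type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the critical curve for Nakao's problem of derivative type, in which a damped wave or damped Klein--Gordon equation with source \(|\partial_tv|^p\) is coupled to a wave equation with source \(|\partial_tu|^q\).
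In \(n\ge2\) space dimensions the curve is \(pq=(n+1)/(n-1)\).
Small solutions are global above it, and we prove matching upper and lower lifespan bounds on and below it.
For \(n=2,3\), all \(p,q>1\) are allowed and no symmetry is needed.
For \(n\ge4\), existence is proved for radial data and \(p,q<n/(n-2)\), a range that contains the whole curve.
The main tool is a Duhamel estimate that passes the spatial decay of a source travelling along the light cone to the time derivative of the damped component, with no loss.
\end{abstract}

\section{Introduction}

This paper deals with the following Cauchy problem, in which a damped equation and an undamped one are coupled through the time derivatives of the unknowns:
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\partial_t^2u-\Delta u+b\,\partial_tu+m^2u=|\partial_tv|^p, && t>0,\quad x\in\R^n,\\
&\partial_t^2v-\Delta v=|\partial_tu|^q, && t>0,\quad x\in\R^n,\\
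&(u,\partial_tu,v,\partial_tv)(0,x)=\ep\,(u_0,u_1,v_0,v_1)(x).
\end{aligned}
\right.
\end{equation}
Here \(n\ge2\), \(p,q>1\), \(b>0\), \(m\ge0\) and \(\ep>0\).

When \(b=1\), \(m=0\) and the sources are \(|v|^p\) and \(|u|^q\), the search for the curve between small-data global existence and blow-up is known as Nakao's problem.
Blow-up regions for that system were found in \cite{Wakasugi,Chen-Reissig,Kita-Kusaba}.
Global solutions were constructed by Chen \cite{Chen-global} and by Georgiev and Kita \cite{GK1}, and the latter authors identified the three-dimensional curve in \cite{GK2}.
The system \eqref{eq:main} was introduced by Chen \cite{Chen} for \(b=1\), \(m=0\), and by Palmieri and Takamura \cite{PT} with the mass term.
We call it \emph{Nakao's problem of derivative type}.
To our knowledge, its critical curve has not been determined in any dimension \(n\ge2\).

The undamped problems serve as a point of comparison.
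For the single equation
\begin{equation*}
\partial_t^2v-\Delta v=|\partial_tv|^p,
\end{equation*}
the relevant quantity is the Glassey index
\begin{equation*}
\alpha_{\rm G}(n,p):=\frac1{p-1}-\frac{n-1}2.
\end{equation*}
Small solutions can blow up if \(\alpha_{\rm G}\ge0\); see \cite{John,Zhou}.
If \(\alpha_{\rm G}<0\), they are global for \(n=2,3\) by \cite{Hidano-Tsutaya,Tzvetkov}.
Hidano, Wang and Yokoyama \cite{HWY} proved the same for \(n\ge4\), for radial data and \(p<n/(n-2)\).
For the wave--wave system, that is, \eqref{eq:main} with \(b=m=0\), the index is
\begin{equation*}
\alpha_{\rm W}(n,p,q):=\frac{\max\{p,q\}+1}{pq-1}-\frac{n-1}2.
\end{equation*}
We refer to \cite{Deng,ISW} for blow-up, and to \cite{KKS} for radial global solutions in three dimensions.

The known results for \eqref{eq:main} concern blow-up and are expressed through
\begin{equation*}
\aN=\aN(n,p,q):=\frac1{pq-1}-\frac{n-1}2.
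\end{equation*}
For nonnegative compactly supported data, Chen \cite{Chen} proved blow-up when \(\aN>0\).
Palmieri and Takamura \cite{PT} included the case \(\aN=0\) and allowed a mass with \(b^2\ge4m^2\).
They bounded the lifespan from above by \(C\ep^{-1/\aN}\) if \(\aN>0\), and by \(\exp(C\ep^{-(pq-1)})\) if \(\aN=0\).
This region is much smaller than the blow-up region of the wave--wave system.
For \(n=3\) and \(p=q\), it ends at \(\sqrt2\) rather than at \(2\).

We prove that \(\aN=0\) is the critical curve and that these lifespan bounds are sharp, for all \(b>0\) and \(m\ge0\).
The following heuristic explains the index.
The operator \(\partial_t^2-\Delta\) almost annihilates an outgoing profile, so \(b\partial_tu+m^2u\approx|\partial_tv|^p\) near the light cone.
The equation for \(v\) then resembles the single equation with power \(pq\), and indeed \(\aN(n,p,q)=\alpha_{\rm G}(n,pq)\).
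A proof has to show that \(\partial_tu\) inherits all the decay of \(|\partial_tv|^p\), although diffusion spreads \(u\) over the interior of the cone.

A similar transfer of decay appears in the work of Georgiev and Kita \cite{GK1}, who built the localization of the source near the light cone into the Duhamel estimate for the damped wave equation.
In their proof, the weight \(\la t-|x|\ra^{-\gamma}\) is integrated in time at a fixed position, and the remaining spatial decay of the source is handed to the damped component.
Their \(L^\infty\) framework does not apply directly to \eqref{eq:main}, because pointwise estimates for \(\partial_tu\) and \(\partial_tv\) lose derivatives.
We use a norm that also involves a time integral at fixed distance from the origin, in an \(L^2\) form.
It is a local energy norm of the kind used for undamped equations in \cite{KSS,HWY}.
We show that the map from the source to \(\partial_tu\) preserves weighted versions of this norm.
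No derivative, power of \(\la x\ra\) or logarithm is lost, which is what the sharp lifespan requires.

A second difficulty is the roughness of the nonlinear terms.
On the critical curve for \(n=3\) both exponents are less than \(2\), and one of them may be arbitrarily close to \(1\).
The sources cannot be differentiated twice, while one derivative does not give a pointwise bound without symmetry.
We use translations and rotations to a fractional order \(s\) with
\begin{equation*}
\frac32<s<\min\{p,q\}+\frac12.
\end{equation*}
This interval is nonempty for all \(p,q>1\).

\subsection{Notation and main results}

We write \(\la\xi\ra:=1+|\xi|\) and \(\partial:=(\partial_t,\nabla)\), and we set
\begin{equation*}
a:=\frac{n-1}2,\qquad
d:=\begin{cases}0,&n=2,3,\\ (n-2)/2,&n\ge4,\end{cases}
\qquad
w(r):=r^{-d}\la r\ra^{d-a}.
\end{equation*}
The letter \(R\) always denotes a dyadic number \(2^j\), \(j\in\mathbb Z\), and
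\begin{equation*}
A_R:=\{R\le|x|<2R\},\qquad Q_R:=(0,\infty)\times A_R .
\end{equation*}
For functions on \((0,\infty)\times\R^n\), define
\begin{gather*}
\|f\|_X:=\sup_RR^{-1/2}\|f\|_{L^2(Q_R)},\qquad
\|f\|_{X^*}:=\sum_RR^{1/2}\|f\|_{L^2(Q_R)},\\
\|f\|_E:=\|f\|_X+\|f\|_{L^\infty_tL^2_x},\qquad
\|f\|_S:=\sup_{k\ge0}\|\one_{\{k\le|x|\le k+1\}}f\|_{L^\infty_tL^2_x}.
\end{gather*}
Sources of the damped equation are measured by
\begin{equation*}
\|F\|_{N^\sigma}:=\|\one_{\{|x|<1\}}F\|_{X^*}+\|\one_{\{|x|\ge1\}}\la x\ra^\sigma F\|_E.
\end{equation*}
This is an integrated form of the wave-cone weight.
Indeed, direct integration gives
\begin{equation*}
\|F\|_{N^\sigma}\le C\left\|\la x\ra^{a+\sigma}\la t-|x|\ra^\gamma F\right\|_{L^\infty_{t,x}},
\qquad\gamma>\frac12 .
\end{equation*}
With the propagators \(D(t)\) and \(W(t)\) of Section \ref{sec:prelim}, the two Duhamel terms are
\begin{equation*}
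L_D[F](t):=\int_0^tD(t-\tau)F(\tau)\,\rmd\tau,\qquad
L_W[F](t):=\int_0^tW(t-\tau)F(\tau)\,\rmd\tau.
\end{equation*}

We begin with the linear result.

\begin{theorem}\label{thm:duhamel}
Let \(n\ge2\), \(b>0\), \(m\ge0\) and \(0<\sigma<1\).
There is a constant \(C=C(n,b,m,\sigma)\) such that
\begin{equation*}
\|\la x\ra^\sigma\partial_tL_D[F]\|_X+\|\la x\ra^\sigma\partial_tL_D[F]\|_S\le C\|F\|_{N^\sigma}.
\end{equation*}
\end{theorem}

The same weight appears on both sides.
In the corresponding estimate for the wave equation, Proposition \ref{prop:wave}, the source must decay one power of \(|x|\) faster than the derivatives of the solution.
This difference is the effect of the damping on the critical curve.

We turn to \eqref{eq:main}.
Throughout, \(u_0,u_1,v_0,v_1\) are real-valued functions in \(C_c^\infty(\R^n)\), supported in \(\{|x|\le r_0\}\).
A \emph{solution on \([0,T)\)} is a real-valued distributional solution with
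\begin{equation*}
u,v\in C([0,T);H^1)\cap C^1([0,T);L^2),
\end{equation*}
supported in \(\{|x|\le t+r_0\}\), such that \(|x|^d(\partial_tu,\partial_tv)\) is bounded on \([0,T']\times\R^n\) for every \(T'<T\).
The lifespan \(T_\ep\) is the supremum of all \(T\ge0\) for which such a solution exists.
Constants may depend on \(n,b,m,p,q\) and on \(u_0,u_1,v_0,v_1\), but not on \(\ep\) or \(T\).

Our main result is the following existence theorem.

\begin{theorem}\label{thm:existence}
Let \(b>0\), \(m\ge0\) and \(p,q>1\).
Suppose that
\begin{equation}\label{eq:H}
n\in\{2,3\},\qquad\text{or}\qquad n\ge4,\ \ p,q<\frac n{n-2}\ \text{ and the data are radial.}
\end{equation}
Then \eqref{eq:main} has at most one solution on any interval \([0,T)\).
There are \(\ep_0,c>0\) such that, for \(0<\ep\le\ep_0\),
\begin{equation}\label{eq:lower}
\begin{aligned}
&T_\ep=\infty &&\text{if }\aN<0,\\
&T_\ep\ge\exp\bigl(c\ep^{-(pq-1)}\bigr)&&\text{if }\aN=0,\\
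&T_\ep\ge c\ep^{-1/\aN}&&\text{if }\aN>0.
\end{aligned}
\end{equation}
If \(\aN<0\), the global solution satisfies
\begin{equation}\label{eq:decay}
|\partial_tv|\le C\ep\,w(|x|),\qquad
|\partial_tu|\le C\ep\la x\ra^{-\sigma}w(|x|),\qquad
\sigma:=\min\Bigl\{a(p-1),\frac1q\Bigr\},
\end{equation}
and \(\|\partial(v-v^+)(t)\|_{L^2}\to0\) as \(t\to\infty\) for some free wave \(v^+\) of finite energy.
\end{theorem}

To compare the two sides in one class of solutions, we also prove the upper bounds.
They are the bounds of \cite{PT}, now without the restriction \(b^2\ge4m^2\) and with no condition on \((u_0,u_1)\).

\begin{theorem}\label{thm:blowup}
Let \(n\ge2\), \(b>0\), \(m\ge0\), \(p,q>1\) and \(\aN\ge0\).
Suppose that
\begin{equation}\label{eq:sign}
\int_{\R^n}(v_1+\lambda v_0)\,e^{\lambda\omega\cdot x}\,\rmd x>0
\qquad\text{for some }\lambda>m\text{ and }\omega\in\mathbb S^{n-1}.
\end{equation}
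Then \(T_\ep<\infty\) for every \(\ep>0\).
For small \(\ep\), we have \(T_\ep\le\exp(C\ep^{-(pq-1)})\) if \(\aN=0\), and \(T_\ep\le C\ep^{-1/\aN}\) if \(\aN>0\).
\end{theorem}

Condition \eqref{eq:sign} holds whenever \(v_0\) and \(v_1\) are nonnegative and not both zero.
The two theorems have the following consequences.

\begin{corollary}\label{cor:curve}
Let \(n\in\{2,3\}\), \(b>0\), \(m\ge0\) and \(p,q>1\).
Then \eqref{eq:main} has a global solution for every choice of data and all sufficiently small \(\ep\) if and only if
\begin{equation*}
pq>\frac{n+1}{n-1}.
\end{equation*}
For \(n\ge4\) and \(1<p,q<n/(n-2)\), the same is true in the class of radial data.
\end{corollary}

\begin{corollary}\label{cor:lifespan}
Let \(n\ge2\) and \(\aN\ge0\).
Let the data satisfy \eqref{eq:sign}, and let them be radial if \(n\ge4\).
Then, as \(\ep\to0\),
\begin{equation*}
\log T_\ep\simeq\ep^{-(pq-1)}\quad\text{if }\aN=0,
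\qquad
T_\ep\simeq\ep^{-1/\aN}\quad\text{if }\aN>0.
\end{equation*}
\end{corollary}

\begin{remark}
Figure \ref{fig:pq} shows the case \(n=3\).
The curve does not depend on \(b>0\) or \(m\ge0\).
For \(n\ge4\), the restrictions in \eqref{eq:H} are those of the result for the single equation in \cite{HWY}.
We do not prove existence for nonradial data, or for \(\max\{p,q\}\ge n/(n-2)\), in these dimensions.
\end{remark}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.8]
\draw[->] (1,1) -- (4.3,1) node[right] {$p$};
\draw[->] (1,1) -- (1,4.2) node[above] {$q$};
\foreach \k in {1,2,3,4}{
  \draw (\k,1.03) -- (\k,0.97) node[below] {$\k$};
  \draw (1.03,\k) -- (0.97,\k) node[left] {$\k$};}
\path[pattern=north east lines] (1,1) -- plot[domain=1:2,samples=40] (\x,{2/\x}) -- cycle;
\draw[very thick] plot[domain=1:2,samples=40] (\x,{2/\x});
\draw[dashed,thick] plot[domain=1.5:2,samples=40] (\x,{2/(\x-1)});
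\draw[dashed,thick] plot[domain=2:4.1,samples=40] (\x,{1+2/\x});
\node at (1.85,1.45) {\small $\aN=0$};
\node at (3.6,1.78) {\small $\alpha_{\rm W}=0$};
\end{tikzpicture}
\caption{The \(p\)-\(q\) plane for \(n=3\). Small solutions of \eqref{eq:main} can blow up in the hatched region and on the solid curve, and are global everywhere else. The dashed curve belongs to the wave--wave system.}
\label{fig:pq}
\end{figure}

Section \ref{sec:prelim} contains the estimates for the wave equation and for the nonlinear terms.
Theorem \ref{thm:duhamel} is proved in Section \ref{sec:linear}, and Theorem \ref{thm:existence} in Section \ref{sec:global}.
Section \ref{sec:blowup} gives the proofs of Theorem \ref{thm:blowup} and of the corollaries.

\section{Preliminaries}\label{sec:prelim}

The propagators \(W(t)\) and \(D(t)\) are the Fourier multipliers with symbols
\begin{equation*}
\frac{\sin(t|\xi|)}{|\xi|}
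\qquad\text{and}\qquad
e^{-bt/2}\,\frac{\sin(t\nu)}{\nu},\quad \nu^2=|\xi|^2+m^2-\frac{b^2}4 .
\end{equation*}
The operators \(L_W\) and \(L_D\) are convolutions with fundamental solutions supported in \(\{|x|\le t\}\).
They are therefore defined on all distributions supported in \(\{t\ge0\}\), and they commute with spatial translations and rotations.
Integrating \(\partial_r|f|^2\) from \(r\) to infinity gives the trace inequality
\begin{equation}\label{eq:trace}
r^{n-1}\int_{\mathbb S^{n-1}}|f(r\omega)|^2\,\rmd\omega\le2\int_{|x|>r}|f||\nabla f|\,\rmd x,\qquad f\in H^1(\R^n).
\end{equation}

All estimates in Sections \ref{sec:aux} and \ref{sec:linear}, and thus Theorem \ref{thm:duhamel}, hold with the same proofs for functions with values in a separable Hilbert space.
We will use them in that form.

\subsection{Auxiliary weighted \(L^2\) estimates}\label{sec:aux}

The first estimate is a version of the classical local energy estimate; compare \cite{KSS,HWY}.
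We include a proof that covers \(n=2\).
It combines the one-dimensional argument of Kenig, Ponce and Vega \cite{KPV} with a multiplier of Morawetz type.

\begin{proposition}\label{prop:wave}
For \(n\ge2\), we have \(\|\partial L_W[G]\|_E\le C\|G\|_{X^*}\).
\end{proposition}

\begin{proof}
By density we may assume \(G\in C_c^\infty((0,\infty)\times\R^n)\).
Let \(v=L_W[G]\) and \(x=(x_1,x')\).
Denote by a tilde the Fourier transform in \(x'\) combined with the Laplace transform in \(t\), taken at \(z\) with \(\operatorname{Re}z>0\).
Then
\begin{equation*}
-\partial_1^2\tilde v+\zeta^2\tilde v=\tilde G,\qquad \zeta^2=z^2+|\xi'|^2\notin(-\infty,0],
\end{equation*}
and we choose \(\operatorname{Re}\zeta>0\).
Since \(\tilde v\) is bounded in \(x_1\), it is the convolution of \(\tilde G\) with \(e^{-\zeta|x_1|}/(2\zeta)\).
Hence \(|\partial_1\tilde v|\le\frac12\int|\tilde G|\,\rmd x_1\).
We use Plancherel's theorem and Minkowski's inequality, and let \(\operatorname{Re}z\to0\).
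This gives
\begin{equation*}
\sup_{x_1}\|\partial_1v\|_{L^2_{t,x'}}\le\frac12\int_\R\|G\|_{L^2_{t,x'}}\,\rmd x_1\lesssim\|G\|_{X^*},
\end{equation*}
where the last step is the Cauchy--Schwarz inequality on each \(Q_R\).
Integrating over \(|x_1|<2R\), and treating the other coordinates in the same way, we get
\begin{equation}\label{eq:grad}
\|\nabla v\|_X\lesssim\|G\|_{X^*}.
\end{equation}

For \(\partial_tv\) we work on a finite interval \([0,T]\), where all norms are finite.
Let \(V(x)=x/(2R)\) for \(|x|\le2R\), and \(V(x)=(2R)^{n-1}x/|x|^n\) otherwise.
Then
\begin{equation*}
|V|\le1,\qquad \operatorname{div}V=\frac n{2R}\one_{\{|x|\le2R\}},\qquad|\nabla V|\lesssim R^{n-1}(R+|x|)^{-n}.
\end{equation*}
Multiplication of the equation by \(V\cdot\nabla v\) yields
\begin{align*}
&\int_0^T\!\!\int\Bigl\{\frac{\operatorname{div}V}2\bigl(|\partial_tv|^2-|\nabla v|^2\bigr)+\sum_{i,j}\partial_iV_j\,\partial_iv\,\partial_jv\Bigr\}\rmd x\,\rmd t\\
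&\qquad=\int_0^T\!\!\int G\,V\cdot\nabla v\,\rmd x\,\rmd t-\int(\partial_tv\;V\cdot\nabla v)(T)\,\rmd x .
\end{align*}
As \(n\ge2\), summation over dyadic annuli gives \(\iint|\nabla V||\nabla v|^2\lesssim\|\nabla v\|_X^2\).
So \eqref{eq:grad} implies
\begin{equation*}
\|\partial_tv\|_X^2\lesssim\|G\|_{X^*}^2+\|\partial v\|_{L^\infty_tL^2_x}^2 .
\end{equation*}
The energy identity gives \(\|\partial v\|_{L^\infty_tL^2_x}^2\le2\|G\|_{X^*}\|\partial_tv\|_X\).
Together these prove the claim on \([0,T]\), with a constant independent of \(T\).
\end{proof}

For \(\mu\in C^1(\R^n\setminus\{0\})\), let \(\mu(-i\nabla)\) be the multiplier with symbol \(\mu\), and put
\begin{equation*}
[\mu]:=\sup_{\xi\ne0}\bigl(|\mu(\xi)|+\min\{1,|\xi|\}\,|\nabla\mu(\xi)|\bigr).
\end{equation*}

\begin{lemma}\label{lem:multiplier}
Let \(n\ge2\) and \(|\kappa|<1\).
Then \(\|\la x\ra^\kappa\mu(-i\nabla)f\|_{L^2}\le C[\mu]\,\|\la x\ra^\kappa f\|_{L^2}\).
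\end{lemma}

\begin{proof}
The case \(\kappa=0\) is clear, and by duality we may assume \(0<\kappa<1\).
We must show that multiplication by \(\mu\) is bounded on \(H^\kappa(\R^n_\xi)\).
Splitting the integral at \(|\xi-\xi'|=\frac12\min\{1,|\xi|\}\), we find
\begin{equation*}
\int\frac{|\mu(\xi)-\mu(\xi')|^2}{|\xi-\xi'|^{n+2\kappa}}\,\rmd\xi'\lesssim[\mu]^2\bigl(1+|\xi|^{-2\kappa}\bigr).
\end{equation*}
The description of \(H^\kappa\) by differences then gives
\(\|\mu g\|_{H^\kappa}\lesssim[\mu]\bigl(\|g\|_{H^\kappa}+\||\xi|^{-\kappa}g\|_{L^2}\bigr)\).
Since \(\kappa<n/2\), Hardy's inequality bounds the last norm by \(C\|g\|_{H^\kappa}\).
\end{proof}

\subsection{Estimates for the nonlinear terms}

The next lemma is a special case of a composition estimate of Kateb \cite{Kateb}; see Bourdaud and Meyer \cite{BM} for the map \(f\mapsto|f|\).
We give a direct proof of the case we need.

\begin{lemma}\label{lem:composition}
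Let \(\rho>1\) and \(1/2<\theta<\min\{1,\rho-1/2\}\).
For real-valued \(f\in H^{1+\theta}(\R)\),
\begin{equation*}
\||f|^\rho\|_{H^{1+\theta}}\le C\|f\|_{L^\infty}^{\rho-1}\|f\|_{H^{1+\theta}}.
\end{equation*}
The same estimate holds on the circle \(\R/2\pi\mathbb Z\).
\end{lemma}

\begin{proof}
The periodic case follows by multiplying \(f\) by a cutoff function equal to one on \([-1,8]\).
On the line, normalize \(\|f\|_{L^\infty}=1\).
The function \(g:=f'\) is continuous and tends to zero at infinity.
Write \(\delta_hg(x)=g(x+h)-g(x)\) and
\begin{equation*}
J_I(g):=\int_I\int_I\frac{|g(x)-g(y)|^2}{|x-y|^{1+2\theta}}\,\rmd x\,\rmd y .
\end{equation*}
We have \((|f|^\rho)'=\rho\,\phi(f)g\), where \(\phi(z)=|z|^{\rho-1}\operatorname{sgn}z\), so the \(H^1\) bound is immediate.
Moreover, \(|\delta_h(\phi(f)g)|\le|\delta_hg|+|g||\delta_h\phi(f)|\).
It therefore suffices to prove
\begin{equation}\label{eq:comp-goal}
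\int_\R\int_0^\infty|g(x)|^2\,|\delta_h\phi(f)(x)|^2\,\frac{\rmd h}{h^{1+2\theta}}\,\rmd x\lesssim J_\R(g).
\end{equation}

Consider first the pairs \((x,h)\) with \(|\delta_hf(x)|>2h|g(x)|\).
For them,
\begin{equation*}
|g(x)|\le\Bigl|\frac{\delta_hf(x)}h-g(x)\Bigr|\le\int_0^1|\delta_{\tau h}g(x)|\,\rmd\tau .
\end{equation*}
Since \(|\delta_h\phi(f)|\le2\), their contribution to \eqref{eq:comp-goal} is at most \(CJ_\R(g)\).

For the other pairs, choose \(\kappa\) with \(\theta-1/2<\kappa\le\min\{\rho-1,1/2\}\).
If \(z,z'\in[-1,1]\) and \(|z-z'|\le l\), then
\begin{equation*}
|\phi(z)-\phi(z')|\lesssim|z-z'|\,(|z|+|z-z'|)^{\rho-2}\lesssim l\,(|z|+l)^{\kappa-1}.
\end{equation*}
We apply this with \(z=f(x)\) and \(l=2h|g(x)|\).
The resulting integral in \(h\) converges because \(\kappa<\theta<1\).
By scaling, the contribution of these pairs is at most
\begin{equation}\label{eq:comp-main}
C\int_{\{g\ne0\}}|g|^{2+2\theta}|f|^{2\kappa-2\theta}\,\rmd x .
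\end{equation}

Let \(I\) be a component of \(\{g\ne0\}\), and let \(M_I=\max_I|g|\).
On \(I\) the function \(f\) is strictly monotone.
The substitution \(z=f(x)\) bounds the integral over \(I\) in \eqref{eq:comp-main} by
\begin{equation*}
M_I^{1+2\theta}\int_{-1}^1|z|^{2\kappa-2\theta}\,\rmd z\lesssim M_I^{1+2\theta}.
\end{equation*}
Since \(g\) tends to zero at the ends of \(I\), there is an interval \(I'\subset I\) on which \(|g|\ge M_I/2\), and at whose endpoints \(|g|\) equals \(M_I\) and \(M_I/2\).
From \(|f|\le1\) we get \(|I'|\le4/M_I\).
The scale-invariant Morrey inequality on \(I'\) gives
\begin{equation*}
M_I^2\lesssim|I'|^{2\theta-1}J_{I'}(g)\lesssim M_I^{1-2\theta}J_I(g).
\end{equation*}
Thus \(\sum_IM_I^{1+2\theta}\lesssim\sum_IJ_I(g)\le J_\R(g)\), which proves \eqref{eq:comp-goal}.
\end{proof}

We now define a linear operator \(\Gamma\) that collects the derivatives to be propagated.
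For \(n\ge4\), let \(\Gamma f:=(f,\nabla f)\).
For \(n=2,3\), fix
\begin{equation*}
\frac12<\theta<\min\Bigl\{1,\,p-\frac12,\,q-\frac12\Bigr\}.
\end{equation*}
Let \(Z\) run through the vector fields \(\partial_j\) and \(\Omega_{jk}=x_j\partial_k-x_k\partial_j\), \(j<k\).
Let \(e^{hZ}\) be the flow of \(Z\), and put \(\delta_h^Zf:=f\circ e^{hZ}-f\).
Then \(\Gamma f(x)\) is the collection of \(f(x)\), \(Zf(x)\) and \((\delta_h^ZZf(x))_{0<h<1}\), with the Hilbert norm
\begin{equation*}
|\Gamma f(x)|^2:=|f(x)|^2+\sum_Z\Bigl(|Zf(x)|^2+\int_0^1|\delta^Z_hZf(x)|^2\,\frac{\rmd h}{h^{1+2\theta}}\Bigr).
\end{equation*}
In every dimension, \(\Gamma\) commutes with \(\partial_t\), \(L_W\) and \(L_D\).
Finally, let
\begin{equation*}
A_R^*:=\{x:\operatorname{dist}(x,A_R)\le3\}\quad(n=2,3),\qquad A_R^*:=A_R\quad(n\ge4).
\end{equation*}

\begin{lemma}\label{lem:local}
Let \(f\) be real-valued with \(\Gamma f\in L^2_{\rm loc}(\R^n)\), and let \(f\) be radial if \(n\ge4\).
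Then
\begin{equation}\label{eq:sobolev}
|f(x)|\le Cw(|x|)\,\|\Gamma f\|_{L^2(\{y\,:\,||y|-|x||\le4\})}.
\end{equation}
Moreover, for \(\rho\in\{p,q\}\) and every \(R\),
\begin{equation}\label{eq:moser}
\|\Gamma(|f|^\rho)\|_{L^2(A_R)}\le C\|f\|_{L^\infty(A_R^*)}^{\rho-1}\|\Gamma f\|_{L^2(A_R^*)}.
\end{equation}
\end{lemma}

\begin{proof}
Let \(\chi\) be a smooth radial function whose derivatives up to order two are bounded by a fixed constant.
We claim that
\begin{equation}\label{eq:cutoff}
\|\Gamma(\chi f)\|_{L^2}\lesssim\|\Gamma f\|_{L^2(\{\operatorname{dist}(\cdot,\operatorname{supp}\chi)\le1\})}.
\end{equation}
Multiplication by \(\chi\) commutes with rotations, and the first derivatives are handled by the product rule.
For \(Z=\partial_j\), we have
\begin{equation*}
\delta^Z_hZ(\chi f)=(\chi\circ e^{hZ})\,\delta^Z_hZf+(\delta^Z_h\chi)Zf+((Z\chi)\circ e^{hZ})\,\delta^Z_hf+(\delta^Z_hZ\chi)f .
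\end{equation*}
The \(L^2\) norms of the last three terms are at most \(Ch\) times the right-hand side of \eqref{eq:cutoff}.
As \(\theta<1\), the claim follows.

Choose \(\chi\) equal to one near the sphere of radius \(|x|\), and supported within distance \(3\) of it.
Then \eqref{eq:cutoff} reduces \eqref{eq:sobolev} to
\begin{equation}\label{eq:sobolev-global}
|f(x)|\lesssim w(|x|)\|\Gamma f\|_{L^2(\R^n)}.
\end{equation}
Let \(n\ge4\).
For \(|x|\ge1\), \eqref{eq:sobolev-global} follows from \eqref{eq:trace}.
For \(|x|\le1\), it follows from \(|f(x)|\le\int_{|x|}^\infty|\partial_rf|\,\rmd r\lesssim|x|^{-d}\|\nabla f\|_{L^2}\).
Estimate \eqref{eq:moser} is the chain rule in this case.

Now let \(n=2,3\) and \(s=1+\theta\), so that \(s>n/2\).
Each \(Z\) is skew-adjoint on \(L^2\), and \(\int_0^1|e^{ih\zeta}-1|^2h^{-1-2\theta}\,\rmd h\simeq\min\{\zeta^2,|\zeta|^{2\theta}\}\) for \(\zeta\in\R\).
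By the spectral theorem,
\begin{equation*}
\|\Gamma f\|_{L^2}^2\simeq\|f\|_*^2:=\|(1-\Delta)^{s/2}f\|_{L^2}^2+\sum_{j<k}\||\Omega_{jk}|^sf\|_{L^2}^2 .
\end{equation*}
For \(|x|\le1\), \eqref{eq:sobolev-global} is thus the Sobolev embedding.
For \(|x|\ge1\), expand \(f=\sum_{l\ge0}f_l\) in spherical harmonics.
The projections commute with \(\Delta\) and \(\Omega_{jk}\), so \(\|f\|_*^2=\sum_l\|f_l\|_*^2\).
By interpolation,
\begin{equation*}
l(l+n-2)\|f_l\|_{L^2}^2+\|\nabla f_l\|_{L^2}^2=\sum_Z\|Zf_l\|_{L^2}^2\lesssim\|f_l\|_*^{2/s}\|f_l\|_{L^2}^{2-2/s}.
\end{equation*}
This gives first \(\|f_l\|_{L^2}\lesssim\la l\ra^{-s}\|f_l\|_*\), and then \(\|\nabla f_l\|_{L^2}\lesssim\la l\ra^{1-s}\|f_l\|_*\).
The spherical harmonics of degree \(l\) form a rotation-invariant space of dimension \(O(\la l\ra^{n-2})\).
Hence \eqref{eq:trace} implies
\begin{equation*}
\sup_\omega|f_l(r\omega)|^2\lesssim\la l\ra^{n-2}\int_{\mathbb S^{n-1}}|f_l(r\omega)|^2\,\rmd\omega\lesssim r^{-2a}\la l\ra^{n-1-2s}\|f_l\|_*^2 .
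\end{equation*}
Since \(n-1-2s<-1\), the Cauchy--Schwarz inequality in \(l\) proves \eqref{eq:sobolev-global}.

To prove \eqref{eq:moser}, apply Lemma \ref{lem:composition} on almost every orbit of \(e^{hZ}\).
These orbits are lines, or circles parametrized by the angle.
Integration over the orbits gives
\begin{equation*}
\|\Gamma(|f|^\rho)\|_{L^2}\lesssim\|f\|_{L^\infty}^{\rho-1}\|\Gamma f\|_{L^2}.
\end{equation*}
Use this for \(\chi f\), where \(\chi=1\) within distance \(1\) of \(A_R\) and \(\chi\) is supported within distance \(2\).
Then \(\Gamma(|\chi f|^\rho)=\Gamma(|f|^\rho)\) on \(A_R\), and \eqref{eq:moser} follows from \eqref{eq:cutoff}.
\end{proof}

\section{Linear estimates}\label{sec:linear}

Here we prove Theorem \ref{thm:duhamel}, with \(\sigma\in(0,1)\) fixed.
As in \cite{Nishihara,GK1}, we separate the exponentially damped wave
\begin{equation*}
L_{D,W}[F](t):=\int_0^te^{-b(t-\tau)/2}W(t-\tau)F(\tau)\,\rmd\tau .
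\end{equation*}
It solves the damped equation with \(m^2\) replaced by \(b^2/4\).
Therefore
\begin{equation}\label{eq:split}
L_D[F]=L_{D,W}[F]+\Bigl(\frac{b^2}4-m^2\Bigr)L_D\bigl[L_{D,W}[F]\bigr].
\end{equation}
The second term carries the diffusion, and its source has one more derivative than \(F\).

It is convenient to isolate the large scales by setting
\begin{equation*}
\|f\|_{Y}:=\sup_{R\ge1}R^{\sigma-1/2}\|\pi_Rf\|_{L^2_{t,x}},\qquad\pi_R:=\one_{\{R\le\la x\ra<2R\}} .
\end{equation*}
Then
\begin{equation}\label{eq:XY}
\|\la x\ra^\sigma f\|_X\simeq\|f\|_Y+\|\one_{\{|x|<1\}}f\|_X .
\end{equation}

\begin{lemma}\label{lem:Y}
Let \(L\) be a linear operator with \(\|\la x\ra^\kappa Lf\|_{L^2_{t,x}}\le C_\kappa\|\la x\ra^\kappa f\|_{L^2_{t,x}}\) for all \(|\kappa|<1\).
Then \(\|Lf\|_Y\le C\|f\|_Y\).
\end{lemma}

\begin{proof}
The hypothesis with \(\kappa=\sigma-\frac12\pm\frac14\) gives, for dyadic \(R,R'\ge1\),
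\begin{equation*}
R^{\sigma-1/2}\|\pi_RL(\pi_{R'}f)\|_{L^2_{t,x}}\lesssim\min\{R/R',R'/R\}^{1/4}\|f\|_Y .
\end{equation*}
Now sum over \(R'\).
\end{proof}

\begin{lemma}\label{lem:LDW}
Put \(\mathcal L[F]:=(L_{D,W}[F],\partial L_{D,W}[F])\).
Then \(\|\la x\ra^\sigma\mathcal L[F]\|_E\le C\|F\|_{N^\sigma}\).
\end{lemma}

\begin{proof}
For integers \(k\ge0\), let \(\one_k\) be the indicator function of \(\{k\le t<k+1\}\).
From the definitions and Minkowski's inequality,
\begin{equation}\label{eq:slabs}
\|f\|_E^2\lesssim\sum_k\|\one_kf\|_E^2,\qquad\sum_k\|\one_kG\|_{X^*}^2\le\|G\|_{X^*}^2 .
\end{equation}
We have \(L_{D,W}[\one_kG]=e^{-b(t-k)/2}L_W[e^{b(t-k)/2}\one_kG]\).
Proposition \ref{prop:wave} controls the first derivatives of the last factor.
The factor itself is the integral of its time derivative over \([k,t]\).
Hence
\begin{equation}\label{eq:slab-estimate}
\|\one_{k+j}\,\mathcal L[\one_kG]\|_E\lesssim\la j\ra e^{-bj/2}\|\one_kG\|_{X^*},\qquad j\ge0 .
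\end{equation}

Write \(F=F_0+F_1\) with \(F_0=\one_{\{|x|<1\}}F\).
The function \(\one_{k+j}\mathcal L[\one_kF_0]\) is supported in \(\{|x|\le j+2\}\), so the weight \(\la x\ra^\sigma\) costs at most a factor \(C\la j\ra\) in \eqref{eq:slab-estimate}.
Young's inequality for sequences and \eqref{eq:slabs} give
\begin{equation*}
\|\la x\ra^\sigma\mathcal L[F_0]\|_E\lesssim\|F_0\|_{X^*}.
\end{equation*}

Next we estimate \(\mathcal L[F_1]\) in the unit ball.
There \(\one_{k+j}\mathcal L[\one_kF_1]\) depends only on the part of \(\one_kF_1\) in \(\{|x|\le j+2\}\).
The \(X^*\) norm of this part is at most \(C\la j\ra\|\one_k\la x\ra^{-1/2}F_1\|_{L^2_{t,x}}\).
Summing as before, and using \(\sigma>0\), we obtain
\begin{equation*}
\|\one_{\{|x|<1\}}\mathcal L[F_1]\|_X\lesssim\|\la x\ra^{-1/2}F_1\|_{L^2_{t,x}}\lesssim\|\la x\ra^\sigma F_1\|_X .
\end{equation*}

Finally, the symbols \(\mu\) of \(W(t)\), \(\partial_tW(t)\) and \(\nabla W(t)\) satisfy \([\mu]\lesssim\la t\ra^2\).
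The function \(\la t\ra^2e^{-bt/2}\) is integrable on \((0,\infty)\).
By Lemma \ref{lem:multiplier} and Young's inequality in time, \(\mathcal L\) is bounded on \(L^2_{t,x}\) and on \(L^\infty_tL^2_x\) with any weight \(\la x\ra^\kappa\), \(|\kappa|<1\).
Using Lemma \ref{lem:Y}, we conclude that
\begin{equation*}
\|\mathcal L[F_1]\|_Y+\|\la x\ra^\sigma\mathcal L[F_1]\|_{L^\infty_tL^2_x}\lesssim\|\la x\ra^\sigma F_1\|_E .
\end{equation*}
In view of \eqref{eq:XY}, the last three displays prove the lemma.
\end{proof}

We now treat the second term of \eqref{eq:split}.
For \(m=0\), the norm of \(\partial_tD(t)\) on \(L^2\) decays like \(t^{-1}\), so a direct integration in time would lose a logarithm.
For the norm \(X\) we avoid this loss by the Laplace transform.
For the norm \(S\) we use that low frequencies cannot concentrate in a shell of unit width.

\begin{proposition}\label{prop:diffusive}
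Let \(y=\partial_tL_D[G]\).
Then
\begin{equation*}
\|\la x\ra^\sigma y\|_X+\|\la x\ra^\sigma y\|_S\le C\|\la x\ra^\sigma(G,\nabla G)\|_E .
\end{equation*}
\end{proposition}

\begin{proof}
We begin with the norm \(X\).
After the Laplace transform in time, \(\partial_tL_D\) becomes the multiplier with symbol
\begin{equation*}
\mu_z(\xi)=\frac z{z^2+bz+m^2+|\xi|^2},\qquad\operatorname{Re}z>0 .
\end{equation*}
The real part of \(1/\mu_z=z+b+(m^2+|\xi|^2)/z\) is at least \(b\), so \(|\mu_z|\le1/b\).
Furthermore,
\begin{equation*}
|\nabla\mu_z|=\frac{2|\xi||\mu_z|}{|z^2+bz+m^2+|\xi|^2|}=\frac{2|\xi||\mu_z|^2}{|z|}.
\end{equation*}
If \(|\xi|^2\ge2|z^2+bz|\), the first expression is at most \(4/(b|\xi|)\).
Otherwise \(|z|\gtrsim\min\{|\xi|,|\xi|^2\}\), and the second expression is at most \(C/\min\{1,|\xi|\}\).
Hence \([\mu_z]\le C\) uniformly in \(z\).
We apply Lemma \ref{lem:multiplier} and Plancherel's theorem in \(\operatorname{Im}z\), and let \(\operatorname{Re}z\to0\).
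This shows that \(\partial_tL_D\) satisfies the hypothesis of Lemma \ref{lem:Y}.
Since it commutes with \(\nabla\),
\begin{equation*}
\|(y,\nabla y)\|_Y\lesssim\|(G,\nabla G)\|_Y\lesssim\|\la x\ra^\sigma(G,\nabla G)\|_X .
\end{equation*}
For \(R<1\), H\"older's inequality and the embedding \(H^1\subset L^{2n/(n-1)}\) on the unit ball give
\begin{equation*}
\|y(t)\|_{L^2(A_R)}\lesssim R^{1/2}\|y(t)\|_{H^1(\{|x|<1\})}.
\end{equation*}
Thus \(\|\one_{\{|x|<1\}}y\|_X\lesssim\|(y,\nabla y)\|_Y\), and \eqref{eq:XY} yields the estimate in \(X\).

For the norm \(S\), let \(K(t,\xi)\) be the symbol of \(\partial_tD(t)\).
If \(\lambda_\pm\) are the roots of \(\lambda^2+b\lambda+m^2+|\xi|^2=0\), then
\begin{equation*}
K=e^{-bt/2}\Bigl(\cos(t\nu)-\frac b2\,\frac{\sin(t\nu)}\nu\Bigr)
=\frac{\lambda_+e^{\lambda_+t}-\lambda_-e^{\lambda_-t}}{\lambda_+-\lambda_-}.
\end{equation*}
The first expression is an entire function of \(\nu^2\).
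It shows that \(K\) and \(\nabla_\xi K\) decay exponentially in \(t\), uniformly on each set where \(m^2+|\xi|^2\) is bounded away from zero.
If \(m=0\) and \(\xi\) is small, the roots are smooth in \(\xi\), with \(\lambda_+=-|\xi|^2/b+O(|\xi|^4)\) and \(\lambda_-=-b+O(|\xi|^2)\).
In all cases we obtain the bounds of Matsumura type \cite{Matsumura}
\begin{equation*}
\begin{aligned}
&|K|+|\xi||\nabla_\xi K|\lesssim e^{-ct}+|\xi|^2e^{-c|\xi|^2t}, &&|\xi|\le2,\\
&|K|+|\nabla_\xi K|\lesssim e^{-ct}, &&|\xi|\ge1 .
\end{aligned}
\end{equation*}
Let \(\chi\in C_c^\infty(\{|\xi|<2\})\) be equal to one for \(|\xi|\le1\).
Then
\begin{equation*}
[K]\lesssim\la t\ra^{-1},\qquad[\xi\chi K]\lesssim\la t\ra^{-3/2},\qquad[(1-\chi)K]\lesssim e^{-ct}.
\end{equation*}
Lemma \ref{lem:multiplier} now gives
\begin{align*}
\|\la x\ra^\sigma\partial_tD(t)f\|_{L^2}&\lesssim\la t\ra^{-1}\|\la x\ra^\sigma f\|_{L^2},\\
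\|\la x\ra^\sigma\nabla\partial_tD(t)f\|_{L^2}&\lesssim\la t\ra^{-3/2}\|\la x\ra^\sigma(f,\nabla f)\|_{L^2}.
\end{align*}
On the other hand, integrating \eqref{eq:trace} over \(k\le r\le k+1\), we get
\begin{equation*}
\|\la x\ra^\sigma g\|_{L^2(\{k\le|x|\le k+1\})}^2\lesssim\|\la x\ra^\sigma g\|_{L^2}\|\la x\ra^\sigma\nabla g\|_{L^2}
\end{equation*}
uniformly in \(k\ge0\).
We apply this to \(g=(\partial_tD)(t-\tau)G(\tau)\) and integrate in \(\tau\):
\begin{equation*}
\|\la x\ra^\sigma y(t)\|_{L^2(\{k\le|x|\le k+1\})}\lesssim\int_0^t\la t-\tau\ra^{-5/4}\|\la x\ra^\sigma(G,\nabla G)(\tau)\|_{L^2}\,\rmd\tau .
\end{equation*}
Since \(5/4>1\), the estimate in \(S\) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duhamel}]
Differentiate \eqref{eq:split} in time.
The first term is controlled by Lemma \ref{lem:LDW}, because \(\|\cdot\|_X+\|\cdot\|_S\le\|\cdot\|_E\).
For the second, use Proposition \ref{prop:diffusive} with \(G=L_{D,W}[F]\), and then Lemma \ref{lem:LDW} again.
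\end{proof}

\section{Global existence for Nakao's problem of derivative type}\label{sec:global}

In this section we assume \eqref{eq:H}, so that \(d(p-1)<1\) and \(d(q-1)<1\).
We first put Lemma \ref{lem:local} into the form in which it will be used.
The weight is allowed to have two terms, because the free part of \(u\) has size \(\ep\) and its Duhamel part has size \(\ep^p\).
Keeping them apart is necessary for the sharp lifespan.

\begin{lemma}\label{lem:nonlinear}
Let \(\beta(r)=c_1\la r\ra^{-\sigma_1}+c_2\la r\ra^{-\sigma_2}\), where \(c_1>0\), \(c_2\ge0\) and \(\sigma_1,\sigma_2\in[0,1]\).
Let \(f(t,x)\) be real-valued, radial if \(n\ge4\), and such that
\begin{equation*}
\|\beta(|x|)^{-1}\Gamma f\|_X+\|\beta(|x|)^{-1}\Gamma f\|_S\le1 .
\end{equation*}
Then \(|f|\le C\beta(|x|)w(|x|)\).
Moreover, for \(\rho\in\{p,q\}\),
\begin{align}
\|\one_{\{|x|<1\}}\Gamma(|f|^\rho)\|_{X^*}&\le C\beta(0)^\rho,\label{eq:near}\\
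R^{-1/2}\|\Gamma(|f|^\rho)\|_{L^2(Q_R)}&\le CR^{-a(\rho-1)}\beta(R)^\rho,\qquad R\ge1.\label{eq:far}
\end{align}
The constants do not depend on \(c_1\) and \(c_2\).
\end{lemma}

\begin{proof}
We have \(\beta(r)\simeq\beta(r')\) whenever \(\la r\ra\simeq\la r'\ra\).
So the pointwise bound follows from \eqref{eq:sobolev} and the bound in \(S\).
Insert it in \eqref{eq:moser}, take the \(L^2\) norm in time, and use the bound in \(X\).
For \(R\ge1\), this gives \eqref{eq:far}.
For \(R<1\), it gives
\begin{equation*}
R^{1/2}\|\Gamma(|f|^\rho)\|_{L^2(Q_R)}\lesssim
\begin{cases}
R^{1/2}\beta(0)^\rho,&n=2,3,\\
R^{1-d(\rho-1)}\beta(0)^\rho,&n\ge4.
\end{cases}
\end{equation*}
Summation over \(R<1\) proves \eqref{eq:near}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Let \(\sigma\in(0,1)\) be as in \eqref{eq:decay}.
For \(1\le T\le\infty\), put
\begin{equation*}
\Lambda(T):=\sum_{1\le R\le T+r_0+1}R^{1-a(q-1)-\sigma q},
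\qquad
\eta:=\ep^{q-1}+\ep^{pq-1}\Lambda(T).
\end{equation*}
If \(\sigma=a(p-1)\), the exponent of \(R\) equals \(1-a(pq-1)=(pq-1)\aN\).
If \(\sigma=1/q\), the exponent is \(-a(q-1)<0\).
In that case \(a(pq-1)>aq(p-1)\ge1\), so \(\aN<0\).
Consequently,
\begin{equation}\label{eq:Lambda}
\Lambda(T)\lesssim
\begin{cases}
1,&\aN<0,\\
\log(2+T),&\aN=0,\\
T^{(pq-1)\aN},&\aN>0.
\end{cases}
\end{equation}
We will construct a solution on \([0,T)\) whenever \(\eta\le\eta_0\), where \(\eta_0\in(0,1)\) is a small constant.
By \eqref{eq:Lambda}, this implies \eqref{eq:lower}.

\smallskip
\emph{The free solutions.}
Let \(u^0\) and \(v^0\) be the solutions on \(\R\times\R^n\) of the two homogeneous linear equations, with data \((u_0,u_1)\) and \((v_0,v_1)\).
Let \(\chi(t)\) be smooth, with \(\chi=0\) for \(t\le-1/2\) and \(\chi=1\) for \(t\ge0\).
Then \(\chi u^0\) and \(\chi v^0\) solve the linear equations with zero data at \(t=-1\) and with smooth compactly supported sources.
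After a translation in time, Theorem \ref{thm:duhamel} with the exponent \(1/q\) and Proposition \ref{prop:wave} give
\begin{equation}\label{eq:free}
\|\la x\ra^{1/q}\Gamma\partial_tu^0\|_X+\|\la x\ra^{1/q}\Gamma\partial_tu^0\|_S+\|\Gamma\partial_tv^0\|_E\le C_0
\end{equation}
for some \(C_0>0\).

\smallskip
\emph{The iteration map.}
Let \(\mathcal B\) be the set of real-valued functions \(f\), radial if \(n\ge4\), that vanish outside \(\{0\le t<T,\ |x|\le t+r_0\}\) and satisfy
\begin{equation*}
\|\Gamma f\|_E\le2C_0\ep .
\end{equation*}
We give \(\mathcal B\) the metric \(\|f-\tilde f\|_E\).
It is complete, since the bound on \(\Gamma f\) is preserved under weak limits.
For \(f\in\mathcal B\), define successively
\begin{equation*}
u:=\ep u^0+L_D[|f|^p],\qquad
G:=\one_{\{t<T\}}|\partial_tu|^q,\qquad
v:=\ep v^0+L_W[G],
\end{equation*}
and set \(\Phi(f):=\one_{\{t<T\}}\partial_tv\).
This map preserves the support condition, and it preserves radial symmetry if \(n\ge4\).

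Lemma \ref{lem:nonlinear} with \(\beta\equiv2C_0\ep\) gives
\begin{equation}\label{eq:f-point}
|f|\lesssim\ep\,w(|x|),
\end{equation}
and it bounds the \(X^*\) and \(X\) parts of \(\|\Gamma(|f|^p)\|_{N^\sigma}\) by \(C\ep^p\), because \(\sigma\le a(p-1)\).
The sets \(A_R^*\), \(R\ge1\), have bounded overlap.
So \eqref{eq:moser} and \eqref{eq:f-point} also give, for almost every \(t\),
\begin{equation*}
\|\one_{\{|x|\ge1\}}\la x\ra^\sigma\Gamma(|f|^p)(t)\|_{L^2}\lesssim\ep^{p-1}\|\Gamma f(t)\|_{L^2}\lesssim\ep^p .
\end{equation*}
Thus \(\|\Gamma(|f|^p)\|_{N^\sigma}\lesssim\ep^p\).
From now on, let
\begin{equation*}
\beta(r):=\ep\la r\ra^{-1/q}+\ep^p\la r\ra^{-\sigma}.
\end{equation*}
Theorem \ref{thm:duhamel} and \eqref{eq:free} show that
\begin{equation*}
\|\beta(|x|)^{-1}\Gamma\partial_tu\|_X+\|\beta(|x|)^{-1}\Gamma\partial_tu\|_S\lesssim1 .
\end{equation*}
We can therefore apply Lemma \ref{lem:nonlinear} to a constant multiple of \(\partial_tu\).
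It gives
\begin{equation}\label{eq:u-point}
|\partial_tu|\lesssim\beta(|x|)\,w(|x|).
\end{equation}
Since \(\Gamma G\) vanishes for \(|x|>T+r_0+1\), it also gives
\begin{equation}\label{eq:G}
\|\Gamma G\|_{X^*}\lesssim\ep^q+\sum_{1\le R\le T+r_0+1}R^{1-a(q-1)}\beta(R)^q
\lesssim\ep^q+\ep^{pq}\Lambda(T)=\ep\eta .
\end{equation}
By Proposition \ref{prop:wave} and \eqref{eq:free},
\begin{equation}\label{eq:self}
\|\Gamma\Phi(f)\|_E\le C_0\ep+C\ep\eta .
\end{equation}

\smallskip
\emph{The contraction estimate.}
Let \(\tilde f\in\mathcal B\), and let \(\tilde u\) and \(\tilde G\) be the associated functions.
By \eqref{eq:f-point},
\begin{equation*}
\bigl||f|^p-|\tilde f|^p\bigr|\lesssim\ep^{p-1}w(|x|)^{p-1}|f-\tilde f| .
\end{equation*}
As \(d(p-1)<1\) and \(\sigma\le a(p-1)\), the \(N^\sigma\) norm of this difference is at most \(C\ep^{p-1}\|f-\tilde f\|_E\).
Theorem \ref{thm:duhamel} then gives, for every \(R\),
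\begin{equation*}
R^{-1/2}\|\partial_t(u-\tilde u)\|_{L^2(Q_R)}\lesssim\ep^{p-1}\la R\ra^{-\sigma}\|f-\tilde f\|_E\le\ep^{-1}\beta(R)\|f-\tilde f\|_E .
\end{equation*}
Together with \eqref{eq:u-point}, this yields
\begin{equation*}
\|G-\tilde G\|_{X^*}\lesssim\ep^{-1}\sum_{R\le T+r_0}R\,w(R)^{q-1}\beta(R)^q\,\|f-\tilde f\|_E\lesssim\eta\|f-\tilde f\|_E .
\end{equation*}
Here the terms with \(R<1\) are summable because \(d(q-1)<1\), and the others were summed in \eqref{eq:G}.
By Proposition \ref{prop:wave},
\begin{equation}\label{eq:contraction}
\|\Phi(f)-\Phi(\tilde f)\|_E\le C\eta\|f-\tilde f\|_E .
\end{equation}

If \(\eta_0\) is small, \eqref{eq:self} and \eqref{eq:contraction} show that \(\Phi\) is a contraction of \(\mathcal B\).
At its fixed point, \(f=\partial_tv\) on \([0,T)\), so \((u,v)\) satisfies \eqref{eq:main}.
Since \(dp,dq<n/2\), the bounds \eqref{eq:f-point} and \eqref{eq:u-point} place both sources in \(L^\infty_{\rm loc}([0,T);L^2)\).
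Hence \((u,v)\) has the required continuity in time and is a solution on \([0,T)\).
The same two bounds give \eqref{eq:decay}.

\smallskip
\emph{Scattering.}
Let \(\aN<0\) and \(T=\infty\).
By \eqref{eq:G} and dominated convergence, \(\|\one_{\{t>\tau\}}G\|_{X^*}\to0\) as \(\tau\to\infty\).
Let \(v^\tau\) be the free wave with the same data as \(v\) at time \(\tau\).
Proposition \ref{prop:wave} gives
\begin{equation*}
\|\partial(v-v^\tau)(t)\|_{L^2}\lesssim\|\one_{\{t>\tau\}}G\|_{X^*},\qquad t\ge\tau .
\end{equation*}
So \(v^\tau\) is Cauchy in the energy norm as \(\tau\to\infty\), and its limit is the required \(v^+\).

\smallskip
\emph{Uniqueness.}
Suppose that two solutions on \([0,T)\) have the same data at a time \(t_0<T\).
Let \(I=[t_0,t_0+\tau]\) with \(\tau>0\) small.
Let \(y\) be the difference of the two pairs \((\partial_tu,\partial_tv)\) on \(I\times\R^n\), extended by zero.
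It has compact support and \(|y|\lesssim|x|^{-d}\), so \(\|y\|_E<\infty\).
We move the damping and mass terms to the right-hand side.
The differences of the components then solve wave equations with zero data at \(t_0\), whose sources are bounded by
\begin{equation*}
C|x|^{-\kappa}|y|+C\int_I|y|\,\rmd t,\qquad\kappa:=d\,(\max\{p,q\}-1)<1 .
\end{equation*}
In this paragraph \(C\) may depend on the two solutions and on \(t_0\), but not on \(\tau\).
Since \(\|y\|_{L^2(Q_R)}\le\min\{R,\tau\}^{1/2}\|y\|_E\), Proposition \ref{prop:wave} gives
\begin{equation*}
\|y\|_E\le C\sum_{R\le t_0+r_0+1}R^{1/2-\kappa}\min\{R,\tau\}^{1/2}\,\|y\|_E .
\end{equation*}
The sum tends to zero with \(\tau\), so \(y=0\) for small \(\tau\).
By continuity in time, the two solutions coincide on \([0,T)\).
\end{proof}

\section{Blow-up and sharpness}\label{sec:blowup}

We use exponential test functions, as in \cite{YZ,Lai-Takamura,Chen}, and the slicing method of \cite{AKT}, in the spirit of \cite{Chen-Reissig,PT}.
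The choice \(\lambda>m\) makes the moments of \(u\) satisfy a system of ordinary differential equations that preserves positivity.
This removes the need for a positive fundamental solution, and so no relation between \(b\) and \(m\) is required.

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Let \((u,v)\) be a solution on \([0,T)\).
All statements about it below refer to times less than \(T\).
Set \(\psi(t,x)=e^{\lambda(\omega\cdot x-t)}\) and
\begin{equation*}
U_j:=\int\psi\,\partial_t^ju\,\rmd x,\qquad V_j:=\int\psi\,\partial_t^jv\,\rmd x\quad(j=0,1),\qquad H:=V_1+\lambda V_0,
\end{equation*}
\begin{equation*}
f:=\int\psi|\partial_tv|^p\,\rmd x,\qquad g:=\int\psi|\partial_tu|^q\,\rmd x .
\end{equation*}
The condition \(\aN\ge0\) implies \(dp,dq<n/2\), so \(f\) and \(g\) are locally bounded.
Since \(\partial_t\psi=-\lambda\psi\) and \(\Delta\psi=\lambda^2\psi\), the equations give
\begin{equation}\label{eq:ode-u}
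\frac{\rmd}{\rmd t}\begin{pmatrix}U_0\\U_1\end{pmatrix}=M\begin{pmatrix}U_0\\U_1\end{pmatrix}+\begin{pmatrix}0\\f\end{pmatrix},
\qquad
M:=\begin{pmatrix}-\lambda&1\\\lambda^2-m^2&-\lambda-b\end{pmatrix},
\end{equation}
\begin{equation}\label{eq:ode-v}
H'=g,\qquad V_1'+2\lambda V_1=\lambda H+g .
\end{equation}
The section of the ball \(\{|x|\le t+r_0\}\) by the hyperplane \(\omega\cdot x=t+r_0-y\) has radius at most \((2(t+r_0)y)^{1/2}\).
Hence the integral of \(\psi\) over this ball is at most \(C\la t\ra^a\).
By H\"older's inequality,
\begin{equation}\label{eq:holder}
f\ge c\la t\ra^{-a(p-1)}|V_1|^p,\qquad g\ge c\la t\ra^{-a(q-1)}|U_1|^q .
\end{equation}

We first show that the moments become nonnegative.
By \eqref{eq:sign}, \(H_0:=H(0)\) is a positive multiple of \(\ep\).
By \eqref{eq:ode-v}, \(H\) is nondecreasing and
\begin{equation*}
V_1(t)\ge V_1(0)e^{-2\lambda t}+\frac{H_0}2\bigl(1-e^{-2\lambda t}\bigr)\ge\frac{H_0}4,\qquad t\ge t_*,
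\end{equation*}
where \(t_*\) does not depend on \(\ep\).
The off-diagonal entries of \(M\) are positive, so all entries of \(e^{tM}\) are positive for \(t>0\).
The trace of \(M\) is negative and \(\det M=b\lambda+m^2>0\), so \(e^{tM}\) decays exponentially.
Duhamel's formula for \eqref{eq:ode-u} and \eqref{eq:holder} therefore give
\begin{equation*}
\min\{U_0(t),U_1(t)\}\ge c\ep^p\la t\ra^{-a(p-1)}-C\ep e^{-ct},\qquad t\ge t_*+1 .
\end{equation*}
Thus there is \(t_0=t_0(\ep)\) such that \(U_0,U_1,V_1\ge0\) for \(t\ge t_0\).
For small \(\ep\), we can take \(t_0\le C\log(1/\ep)\).

Let \(\tau\ge t_0\) and \(0<\delta\le1\).
Integrating the second equation of \eqref{eq:ode-v} over \([t-\delta,t]\), we get \(V_1(t)\ge c\delta H(\tau)\) for \(t\ge\tau+\delta\).
Since \(U_0\ge0\), \eqref{eq:ode-u} gives \(U_1'+(\lambda+b)U_1\ge f\) for \(t\ge t_0\).
The same integration and \eqref{eq:holder} yield
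\begin{equation*}
U_1(t)\ge c\delta^{p+1}\la t\ra^{-a(p-1)}H(\tau)^p,\qquad t\ge\tau+2\delta .
\end{equation*}
Put \(h(t):=\int_0^t\la s\ra^{-a(pq-1)}\,\rmd s\), which is unbounded because \(\aN\ge0\).
Using \eqref{eq:holder} once more, we obtain
\begin{equation}\label{eq:H-growth}
H'(t)\ge c_*\delta^{(p+1)q}H(\tau)^{pq}\,h'(t),\qquad t\ge\tau+2\delta,
\end{equation}
where \(c_*>0\) does not depend on \(\ep\), \(\tau\) or \(\delta\).

For \(j\ge0\), define \(\delta_j\) and \(t_{j+1}\) by
\begin{equation*}
\delta_j^{(p+1)q}=2^{-j(pq-1)/2},\qquad
h(t_{j+1})=h(t_j+2\delta_j)+c_*^{-1}2^{-j(pq-1)/2}H_0^{1-pq}.
\end{equation*}
Suppose that \(H(t_j)\ge2^jH_0\) and \(t_{j+1}<T\).
We integrate \eqref{eq:H-growth}, with \(\tau=t_j\) and \(\delta=\delta_j\), over \([t_j+2\delta_j,t_{j+1}]\).
The result is \(H(t_{j+1})\ge2^{j+1}H_0\).
Since \(h'\le1\), the sequence \(t_j\) increases to a finite limit \(t_\infty\) with
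\begin{equation*}
h(t_\infty)\le t_0+C+C\ep^{-(pq-1)} .
\end{equation*}
If \(T>t_\infty\), the continuous function \(H\) would be unbounded on \([0,t_\infty]\).
Hence \(T_\ep\le t_\infty<\infty\), and \(h(T_\ep)\le C\ep^{-(pq-1)}\) for small \(\ep\).
Finally, \(h(t)=\log(1+t)\) if \(\aN=0\), while \(h(t)\simeq t^{(pq-1)\aN}\) for \(t\ge1\) if \(\aN>0\).
This gives the two upper bounds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curve}]
The inequality \(pq>(n+1)/(n-1)\) is the same as \(\aN<0\).
If it holds, Theorem \ref{thm:existence} gives global solutions.
If it fails, Theorem \ref{thm:blowup} applies to any radial data with \(v_0=0\) and \(0\le v_1\not\equiv0\).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lifespan}]
If \(n\ge4\) and \(\aN\ge0\), then \(p,q<(n+1)/(n-1)<n/(n-2)\).
So \eqref{eq:H} holds in every dimension, and the claim follows from Theorems \ref{thm:existence} and \ref{thm:blowup}.
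\end{proof}

\end{document}
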